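\documentclass[12pt]{article}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\setenumerate[1]{nolistsep}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\taub}{\tau^{\textnormal{b}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\gradc}{\operatorname{\mathring{grad}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\Re}{\operatorname{Re}}
\let\phi\varphi
\let\leq\leqslant
\let\geq\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
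\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the uniqueness of nonlocal $H$-topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Waurick proved that a domain with a finite-dimensional space of harmonic Dirichlet fields carries exactly one nonlocal $H$-topology. A short, self-contained proof of this theorem is given. Nonlocal $H$-convergence is described by the existence of weakly convergent test fields of which certain components converge in norm. Such a description cannot detect a finite-dimensional subspace, and the theorem follows. The method also shows that two orthogonal decompositions induce the same topology on uniformly coercive coefficients if and only if their projections differ by a compact operator. For differences of finite rank, neither coercivity nor uniform bounds are needed.
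\end{abstract}

\tableofcontents

\section{Introduction}\label{s:int}

In electrostatics, a medium is described by the operator $a$ that maps the electric field to the displacement field. For a classical composite, $a$ is multiplication by a matrix-valued function, and the passage to an effective medium is governed by the $H$-convergence of Murat and Tartar \cite{MT97}. For a medium with nonlocal response, $a$ is a general bounded operator. The corresponding notion, \emph{nonlocal $H$-convergence}, is due to Waurick \cite{W18}. It depends on a splitting of the space of fields into two orthogonal parts. If the medium has cavities, several splittings are equally natural, and one has to know whether the choice matters.

We begin with the definitions. Let $\cH$ be a Hilbert space, $P$ an orthogonal projection in $\cH$ and $P^\bot\coloneqq 1-P$. We write $a\in\cB(\cH)$ as a block matrix $(a_{jk})_{j,k\in\{0,1\}}$ with respect to $\cH=\ran(P)\oplus\ran(P^\bot)$, and we let $\cM_P$ be the set of those $a$ for which $a$ and $a_{00}$ are invertible. The \textbf{Schur topology} $\tau_P$ is the coarsest topology on $\cM_P$ for which the four entries of
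\begin{equation}\label{eq:S}
 S_P(a)\coloneqq\begin{pmatrix} a_{00}^{-1} & -a_{00}^{-1}a_{01}\\ a_{10}a_{00}^{-1} & a_{11}-a_{10}a_{00}^{-1}a_{01}\end{pmatrix}\in\cB(\cH)
\end{equation}
depend continuously on $a$ in the weak operator topology. Thus, a net $(a_i)_i$ converges to $a$ in $\tau_P$ if and only if $S_P(a_i)f\wto S_P(a)f$ for all $f\in\cH$. For fixed $0<\alpha<\beta$, the coefficients of main interest form the set
\[
 \cM(\alpha,\beta)\coloneqq\{a\in\cB(\cH);\ \Re a\geq\alpha,\ \Re a^{-1}\geq1/\beta\},
\]
where $\Re a\coloneqq\frac12(a+a^*)$. It is contained in $\cM_P$ for every $P$.

Now let $\Omega\subseteq\R^3$ be open and $\cH=L_2(\Omega)^3$. Denote by $\gradc$ the gradient on $H_0^1(\Omega)$, by $\dive\coloneqq-\gradc^*$ the divergence, and by $\curl$ the distributional curl on its maximal domain in $L_2(\Omega)^3$. The space of \textbf{harmonic Dirichlet fields} is
\[
 \cH_D(\Omega)\coloneqq\ker(\dive)\cap\ker(\curl^*)=\ran(\gradc)^\bot\cap\ran(\curl)^\bot.
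\]
Following \cite{W22}, a \textbf{nonlocal $H$-topology} is the restriction to $\cM(\alpha,\beta)$ of any $\tau_P$ with
\begin{equation}\label{eq:adm}
 \ran(\gradc)\subseteq\ran(P)\quad\text{and}\quad\ran(\curl)\subseteq\ran(P^\bot).
\end{equation}
If $\ran(\gradc)$ and $\ran(\curl)$ are closed and $\cH_D(\Omega)=\{0\}$, the choice $\ran(P)=\ran(\gradc)$ gives the topology $\tau_{\textnormal{nlH}}$ of \cite{W18}; see Remark~\ref{rem:pde} for its description by boundary value problems. Our purpose is to give a simpler proof of the main theorem of \cite{W22}.

\begin{mainthm}[{uniqueness of the nonlocal $H$-topology, \cite[Theorem 1]{W22}}]\label{thm:main}
Let $\Omega\subseteq\R^3$ be open and such that $\ran(\gradc)$ and $\ran(\curl)$ are closed. Let $\mathfrak T$ be the set of nonlocal $H$-topologies on $\cM(\alpha,\beta)$.
\begin{enumerate}
\item[(a)] If $\cH_D(\Omega)=\{0\}$, then convergence in any $\tau\in\mathfrak T$ is the same as convergence in $\tau_{\textnormal{nlH}}$.
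\item[(b)] If $\cH_D(\Omega)$ is finite-dimensional, then $\mathfrak T$ has exactly one element.
\end{enumerate}
\end{mainthm}

The idea is as follows. The convergence $a_i\to a$ in $\tau_P$ means that each pair $(x,ax)$ is a weak limit of pairs $(x_i,a_ix_i)$ for which $P^\bot x_i$ and $Pa_ix_i$ converge in norm. Components in a finite-dimensional space converge in norm anyway. Hence, it is irrelevant whether they are counted with $P$ or with $P^\bot$.

The same description yields two complements, neither of which is used for Theorem~\ref{thm:main}. The first one determines exactly how the topology depends on the splitting.

\begin{mainthm}[comparison of Schur topologies]\label{thm:compare}
For orthogonal projections $P,Q$ in a Hilbert space, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $P-Q$ is compact;
\item[(ii)] $\tau_P$ and $\tau_Q$ coincide on $\cM(\alpha,\beta)$;
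\item[(iii)] $\tau_P$ and $\tau_Q$ are comparable on $\cM(\alpha,\beta)$.
\end{enumerate}
\end{mainthm}

The second one concerns coefficients that are not coercive. In \cite{W22}, these are treated with the topology $\taub_P$ of \textbf{bounded nonlocal $H$-convergence}. This is the finest topology on $\cM_P$ that agrees with $\tau_P$ on all sets on which $S_P$ is bounded in norm.

\begin{mainthm}[finite-rank changes without coercivity]\label{thm:finite}
Let $P,Q$ be orthogonal projections in a Hilbert space such that $P-Q$ has finite rank. Then $\tau_P=\tau_Q$ and $\taub_P=\taub_Q$ on $\cM_P\cap\cM_Q$.
\end{mainthm}

For $\ran(P)\subseteq\ran(Q)$, the second equality is \cite[Theorem 5.8]{W22}. The first equality says that the restriction to bounded sets made there can be dropped.

We turn to earlier work. In \cite{W22}, Theorem~\ref{thm:main} is deduced from the result just quoted, whose proof writes the coefficient as a $3$-by-$3$ block matrix. A $2$-by-$2$ corner is inverted by the Schur complement formula. The four maps defining $\tau_Q$ are then expanded in terms of those defining $\tau_P$ and regrouped until a compact factor separates any two weakly convergent ones. A lemma on such products and a continuity criterion for $\taub_P$ give one inclusion of the topologies, and a duality under $a\mapsto a^{-1}$ gives the other; see \cite[Lemmas 3.6, 5.4, 5.9 and Proposition 5.7]{W22}. We know of no other proof in the literature. Our proof of Theorem~\ref{thm:main} needs none of these steps. In particular, it never expresses $S_Q$ through $S_P$, and it gives both inclusions at once.

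The two tools we use have well-known origins. In matrix theory, \eqref{eq:S} is the principal pivot transform, which goes back to Tucker \cite{Tu60}, and \eqref{eq:exchange} below is its standard exchange property; see \cite{Ts00}. The fields $x_i$ are an abstract form of the oscillating test functions of Murat and Tartar \cite{MT97}. The closest predecessor of our Lemma~\ref{lem:test} is the div-curl characterisation of nonlocal $H$-convergence in \cite[Theorem 6.2]{W18}, which is modelled on a result for local coefficients in \cite{JKO94}. That characterisation is a statement about all sequences of fields with suitable compactness properties, and in \cite[Section 10]{W22} it is applied on balls. Lemma~\ref{lem:test} is a variant that asks for one family of fields for each $x$ and is phrased in terms of $P$. Our contribution is to observe that Theorem~\ref{thm:main} can be read off from a criterion of this kind. For further developments of the Schur topology we refer to \cite{NW19,BSW23,BW26}, and for its relation to local $H$-convergence on arbitrary bounded open sets to \cite{BPW26}. No result of the works cited is used in the proofs below.

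Section~\ref{s:test} contains the whole proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:compare} and~\ref{thm:finite} are proved in Sections~\ref{s:noncompact} and~\ref{s:noncoercive}, respectively, and Section~\ref{s:concl} is a brief conclusion.

Hilbert spaces may be real or complex and need not be separable. Scalar products are linear in the second argument. For vectors, $\wto$ denotes weak convergence and $\to$ denotes convergence in norm. Since we compare topologies, we work with nets.

\section{Test fields and the uniqueness theorem}\label{s:test}

The aim of this section is to describe $\tau_P$ by test fields and to deduce Theorem~\ref{thm:main}. Let $P$ be an orthogonal projection in a Hilbert space $\cH$. For $a\in\cB(\cH)$, the operator
\[
 L_P(a)\coloneqq Pa+P^\bot=\begin{pmatrix}a_{00}&a_{01}\\0&1\end{pmatrix}
\]
is invertible if and only if $a_{00}$ is. Let $a\in\cM_P$. The equation $y=ax$ reads
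\[
 y_0=a_{00}x_0+a_{01}x_1,\qquad y_1=a_{10}x_0+a_{11}x_1.
\]
Solving the first equation for $x_0$ and inserting the result into the second, we see that $S_P(a)$ maps $(y_0,x_1)$ to $(x_0,y_1)$. In other words,
\begin{equation}\label{eq:exchange}
 S_P(a)f=Px+P^\bot ax\qquad\text{for } f=L_P(a)x=Pax+P^\bot x.
\end{equation}
Comparing components, we recover $x$ and $ax$ from $f$:
\begin{equation}\label{eq:graph}
 x=PS_P(a)f+P^\bot f,\qquad ax=Pf+P^\bot S_P(a)f.
\end{equation}

If $a\in\cM(\alpha,\beta)$, then $\|ax\|^2\leq\beta\Re\langle ax,x\rangle$ for all $x$, so that $\|a\|\leq\beta$. Moreover, $\Re a_{00}\geq\alpha$, so that $a_{00}$ is invertible with $\|a_{00}^{-1}\|\leq1/\alpha$ by the Lax--Milgram lemma. Hence, by \eqref{eq:S}, $S_P$ is bounded on $\cM(\alpha,\beta)$.

\begin{lemma}[test fields]\label{lem:test}
For a net $(a_i)_i$ and $a$ in $\cM(\alpha,\beta)$, the following conditions are equivalent:
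\begin{enumerate}
\item[(i)] $a_i\to a$ in $\tau_P$;
\item[(ii)] for every $x\in\cH$ there is a bounded net $(x_i)_i$ in $\cH$ such that
\begin{gather}
 x_i\wto x,\qquad a_ix_i\wto ax,\label{eq:weak}\\
 P^\bot(x_i-x)\to0,\qquad P(a_ix_i-ax)\to0.\label{eq:strong}
\end{gather}
\end{enumerate}
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii). Put $f\coloneqq L_P(a)x$ and $x_i\coloneqq L_P(a_i)^{-1}f$. By \eqref{eq:graph},
\[
 x_i-x=P\big(S_P(a_i)-S_P(a)\big)f,\qquad a_ix_i-ax=P^\bot\big(S_P(a_i)-S_P(a)\big)f.
\]
Both nets are bounded and tend to $0$ weakly, and both expressions in \eqref{eq:strong} vanish.

(ii)$\Rightarrow$(i). Given $f\in\cH$, choose $(x_i)_i$ as in (ii) for $x\coloneqq L_P(a)^{-1}f$. By \eqref{eq:strong}, we have $f_i\coloneqq L_P(a_i)x_i\to f$. Hence, \eqref{eq:exchange}, \eqref{eq:weak} and the boundedness of $S_P$ yield
\[
 S_P(a_i)f=Px_i+P^\bot a_ix_i+S_P(a_i)(f-f_i)\wto Px+P^\bot ax=S_P(a)f.\qedhere
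\]
\end{proof}

\begin{corollary}\label{cor:compact}
If $P,Q$ are orthogonal projections and $P-Q$ is compact, then $\tau_P=\tau_Q$ on $\cM(\alpha,\beta)$.
\end{corollary}
\begin{proof}
Condition \eqref{eq:weak} does not involve $P$. If it holds for a bounded net $(x_i)_i$, then the compact operator $P-Q=Q^\bot-P^\bot$ maps the bounded, weakly null nets $(x_i-x)_i$ and $(a_ix_i-ax)_i$ to nets that tend to $0$ in norm. So \eqref{eq:strong} holds for $P$ if and only if it holds for $Q$. By Lemma~\ref{lem:test}, $a_i\to a$ in $\tau_P$ if and only if $a_i\to a$ in $\tau_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\nabla\times\nabla\phi=0$ for $\phi\in C_c^\infty(\Omega)$, the closed subspaces $\ran(\gradc)$ and $\ran(\curl)$ are orthogonal. Hence,
\begin{equation}\label{eq:helm}
 L_2(\Omega)^3=\ran(\gradc)\oplus\cH_D(\Omega)\oplus\ran(\curl),
\end{equation}
and the projections satisfying \eqref{eq:adm} are exactly those of the form $1\oplus\pi\oplus0$ with an orthogonal projection $\pi$ in $\cH_D(\Omega)$. In particular, $\mathfrak T$ is not empty. In case (a), the only such projection is the one defining $\tau_{\textnormal{nlH}}$. In case (b), any two of them differ by an operator of finite rank, and Corollary~\ref{cor:compact} applies.
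\end{proof}

\begin{remark}\label{rem:pde}
In the setting of (a), nonlocal $H$-convergence of a sequence was originally defined by two boundary value problems. Let $V\coloneqq\dom(\curl)\cap\ker(\curl)^\bot$ carry the graph norm. For $\ell_0\in H_0^1(\Omega)'$ and $\ell_1\in V'$, let $u_n\in H_0^1(\Omega)$ and $v_n\in V$ solve
\[
 \langle a_n\gradc u_n,\gradc\phi\rangle=\ell_0(\phi),\qquad\langle a_n^{-1}\curl v_n,\curl\psi\rangle=\ell_1(\psi)
\]
for all $\phi\in H_0^1(\Omega)$ and $\psi\in V$. One requires that, for all $\ell_0$ and $\ell_1$, the solutions $u_n$, $v_n$ and the fluxes $a_n\gradc u_n$, $a_n^{-1}\curl v_n$ converge weakly to their counterparts for $a$.

That this is convergence in $\tau_{\textnormal{nlH}}$ is known from \cite{W18}, and it can also be seen from the formulas above. Let $P$ be the projection onto $\ran(\gradc)$. The maps $\gradc\colon H_0^1(\Omega)\to\ran(P)$ and $\curl\colon V\to\ran(P^\bot)$ are bounded bijections, hence isomorphisms. Therefore, the functionals in question are $\ell_0=\langle f_0,\gradc\,\cdot\,\rangle$ and $\ell_1=\langle f_1,\curl\,\cdot\,\rangle$ with arbitrary $f_0\in\ran(P)$ and $f_1\in\ran(P^\bot)$, and the two problems become
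\[
 L_P(a_n)\gradc u_n=f_0,\qquad L_P(a_n)a_n^{-1}\curl v_n=f_1.
\]
By \eqref{eq:exchange} and \eqref{eq:graph}, the requirement says precisely that $S_P(a_n)f_j\wto S_P(a)f_j$ for $j\in\{0,1\}$. So part (a) holds with either definition.
\end{remark}

\section{Non-compact changes of the decomposition}\label{s:noncompact}

In this section, we show that Corollary~\ref{cor:compact} is sharp. For nested subspaces with an infinite-dimensional difference, examples of incomparable topologies are given in \cite[Example 5.3]{W22}. Test fields allow us to treat every pair of projections.

\begin{proposition}\label{prop:two}
Let $P,Q$ be orthogonal projections in $\cH$ such that $K\coloneqq Q-P$ is not compact. Then some sequence in $\cM(\alpha,\beta)$ converges both in $\tau_P$ and in $\tau_Q$, with two different limits in $\cM(\alpha,\beta)$.
\end{proposition}
\begin{proof}
There is a sequence $z_n\wto0$ such that $\|Kz_n\|$ does not tend to $0$. The sequences $z_n^\pm\coloneqq z_n\pm Kz_n$ are weakly null, and
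\[
 \langle z_n^+,Kz_n^+\rangle-\langle z_n^-,Kz_n^-\rangle=4\|Kz_n\|^2.
\]
As $\langle z,Kz\rangle=\|Qz\|^2-\|Pz\|^2$, one of them has a subsequence $(e_n)_n$ with
\[
 e_n\wto0,\qquad\|Pe_n\|^2\to p,\qquad\|Qe_n\|^2\to q,\qquad p\neq q.
\]
Fix $\gamma\in(\alpha,\beta)$ and $u\in\cH\setminus\{0\}$, and define
\[
 a_n\coloneqq\gamma\big(1+\langle u,\cdot\,\rangle e_n+\langle e_n,\cdot\,\rangle u\big),\qquad a^{(r)}\coloneqq\gamma\big(1-r\langle u,\cdot\,\rangle u\big)\quad(r\in\{p,q\}).
\]
We take $\|u\|$ so small that all these self-adjoint operators lie between $\alpha$ and $\beta$. They then belong to $\cM(\alpha,\beta)$.

Given $x\in\cH$, put $c\coloneqq\langle u,x\rangle$ and $x_n\coloneqq x-cPe_n$. Then $\langle u,x_n\rangle\to c$ and $\langle e_n,x_n\rangle\to-cp$, whence
\[
 a_nx_n-a^{(p)}x-\gamma cP^\bot e_n\to0.
\]
Thus, \eqref{eq:weak} and \eqref{eq:strong} hold with $a=a^{(p)}$, and Lemma~\ref{lem:test} gives $a_n\to a^{(p)}$ in $\tau_P$. The same argument with $Q$ in place of $P$ gives $a_n\to a^{(q)}\neq a^{(p)}$ in $\tau_Q$.
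\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Corollary~\ref{cor:compact} is (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. By \eqref{eq:graph}, $S_P(a)$ determines the graph of $a$, so every Schur topology is Hausdorff. If (iii) held and (i) failed, the sequence from Proposition~\ref{prop:two} would have two limits in the coarser of the two topologies, which is impossible.
\end{proof}

\begin{remark}
Let $\Omega$ be as in Theorem~\ref{thm:main}. By \eqref{eq:helm} and Theorem~\ref{thm:compare}, the elements of $\mathfrak T$ correspond bijectively to the orthogonal projections in $\cH_D(\Omega)$ modulo compact operators, and distinct elements are incomparable. In particular, $\mathfrak T$ has only one element if and only if $\cH_D(\Omega)$ is finite-dimensional.
\end{remark}

\section{Coefficients without coercivity}\label{s:noncoercive}

We finally prove Theorem~\ref{thm:finite}. We use the same test fields as in Section~\ref{s:test}, now viewed as linear functions of the datum. A Neumann series replaces the a priori bound on $S_Q$.

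\begin{lemma}\label{lem:finite}
Let $P,Q$ be orthogonal projections such that $K\coloneqq Q-P$ has finite rank. Let $(a_i)_i$ be a net in $\cM_P$ converging in $\tau_P$ to some $a\in\cM_P\cap\cM_Q$. Then a tail of the net lies in $\cM_Q$ and converges to $a$ in $\tau_Q$. If $S_P$ is bounded on the net, then $S_Q$ is bounded on this tail.
\end{lemma}
\begin{proof}
Define the invertible operators $X\coloneqq L_Q(a)^{-1}$ and $X_i\coloneqq L_P(a_i)^{-1}L_P(a)X$, and put
\[
 T_i\coloneqq L_Q(a_i)X_i,\qquad U_i\coloneqq(Q+Q^\bot a_i)X_i.
\]
By \eqref{eq:graph}, $X_i\to X$ and $a_iX_i\to aX$ in the weak operator topology. Hence, by \eqref{eq:exchange}, $U_i\to S_Q(a)$ in that topology. Since $L_Q(b)=L_P(b)+K(b-1)$ for all $b\in\cB(\cH)$ and $L_P(a_i)X_i=L_P(a)X$, we have
\[
 N_i\coloneqq1-T_i=K\big((a-1)X-(a_i-1)X_i\big).
\]
So $N_i$ maps into the finite-dimensional space $\cF\coloneqq\ran(K)$, and $N_if\to0$ for every $f\in\cH$. Passing to a tail, we may assume $\|N_i|_{\cF}\|\leq1/2$. Then $\|N_i^kf\|\leq2^{1-k}\|N_if\|$ for $k\geq1$. Therefore, $T_i$ has the inverse $\sum_{k\geq0}N_i^k$, and
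\[
 T_i^{-1}f-f\in\cF,\qquad\|T_i^{-1}f-f\|\leq2\|N_if\|.
\]
In particular, $L_Q(a_i)=T_iX_i^{-1}$ is invertible, so that $a_i\in\cM_Q$, and \eqref{eq:exchange} gives $S_Q(a_i)=U_iT_i^{-1}$. With the orthogonal projection $\pi_{\cF}$ onto $\cF$, we obtain for $f,g\in\cH$
\begin{equation}\label{eq:est}
 \big|\langle g,(S_Q(a_i)-U_i)f\rangle\big|=\big|\langle\pi_{\cF}U_i^*g,T_i^{-1}f-f\rangle\big|\leq2\,\|\pi_{\cF}U_i^*g\|\,\|N_if\|.
\end{equation}
The net $(\pi_{\cF}U_i^*g)_i$ converges weakly in $\cF$, hence in norm. So the right-hand side tends to $0$, and $a_i\to a$ in $\tau_Q$.

If $(S_P(a_i))_i$ is bounded, then so are $(X_i)_i$ and $(a_iX_i)_i$ by \eqref{eq:graph}, and hence $(U_i)_i$ and $(N_i)_i$. By \eqref{eq:est}, $\|S_Q(a_i)\|\leq\|U_i\|(1+2\|N_i\|)$ on the tail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Lemma~\ref{lem:finite}, applied also with $P$ and $Q$ interchanged, gives $\tau_P=\tau_Q$ on $\cM_P\cap\cM_Q$.

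By definition, a set $O\subseteq\cM_P$ is $\taub_P$-open if and only if it contains a tail of every net on which $S_P$ is bounded and which converges in $\tau_P$ to a point of $O$. Hence, Lemma~\ref{lem:finite} shows that $O\cap\cM_P$ is $\taub_P$-open whenever $O\subseteq\cM_Q$ is $\taub_Q$-open. By symmetry, $\taub_P$ and $\taub_Q$ induce the same topology on $\cM_P\cap\cM_Q$.
\end{proof}

\section{Conclusion}\label{s:concl}

When nonlocal $H$-convergence is expressed by test fields, the orthogonal decomposition only prescribes which components of a weakly convergent net have to converge in norm. This explains why a finite-dimensional space of harmonic fields has no effect on the topology, and it identifies compactness of $P-Q$ as the exact condition on $\cM(\alpha,\beta)$. The differential operators entered the uniqueness proof only through \eqref{eq:helm}. The proof therefore applies without change to other boundary conditions and other dimensions, whenever two orthogonal closed subspaces leave a finite-dimensional complement.

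\begin{thebibliography}{99}

\bibitem{BPW26}
A.~Buchinger, M.~Porfido, and M.~Waurick.
\newblock The Free Lunch Theorem of homogenisation.
\newblock arXiv:2606.04498, 2026.

\bibitem{BSW23}
A.~Buchinger, N.~Skrepek, and M.~Waurick.
\newblock Weak operator continuity for evolutionary equations.
\newblock arXiv:2309.09499, 2023.

\bibitem{BW26}
A.~Buchinger and M.~Waurick.
\newblock A very short course on the Schur topology.
\newblock arXiv:2604.01803, 2026.

\bibitem{JKO94}
V.~V. Jikov, S.~M. Kozlov, and O.~A. Oleinik.
\newblock {\em Homogenization of Differential Operators and Integral Functionals}.
\newblock Springer, Berlin, 1994.

\bibitem{MT97}
F.~Murat and L.~Tartar.
\newblock $H$-convergence.
\newblock In {\em Topics in the Mathematical Modelling of Composite Materials}, pages 21--43. Birkh\"auser, Boston, 1997.

\bibitem{NW19}
S.~Nicaise and M.~Waurick.
\newblock Nonlocal homogenisation theory for curl-div-systems.
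\newblock arXiv:1903.10469, 2019.

\bibitem{Ts00}
M.~J. Tsatsomeros.
\newblock Principal pivot transforms: properties and applications.
\newblock {\em Linear Algebra Appl.}, 307:151--165, 2000.

\bibitem{Tu60}
A.~W. Tucker.
\newblock A combinatorial equivalence of matrices.
\newblock In {\em Combinatorial Analysis}, Proc. Sympos. Appl. Math. 10, pages 129--140. Amer. Math. Soc., Providence, 1960.

\bibitem{W18}
M.~Waurick.
\newblock Nonlocal $H$-convergence.
\newblock {\em Calc. Var. Partial Differential Equations}, 57(6):159, 2018.

\bibitem{W22}
M.~Waurick.
\newblock Nonlocal $H$-convergence for topologically nontrivial domains.
\newblock arXiv:2204.12315, 2022.

\end{thebibliography}

\end{document}
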